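\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title{Hilbert Modules with Prescribed $K$-Homology Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

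\begin{abstract}
We determine when an essentially normal $d$-tuple of operators is a
compact perturbation of a commuting $d$-tuple, for every essential
spectrum $X$ in the unit sphere of $\C^d$ and for many other compact
sets. This happens if and only if its Brown--Douglas--Fillmore class is
analytic, that is, represented by coherent sheaves with bounded support
in $\C^d\setminus X$.

When $X$ is the link of a projective variety, the classes that occur are
generated by Arveson's graded quotients of standard Hilbert modules.
This is a converse to the recently proved Arveson--Douglas conjecture.
For a smooth variety we identify these classes with the algebraic ones,
and we show that the Hodge conjecture for the variety is equivalent to a
statement about compact perturbations of operators.
\end{abstract}
\maketitle

\section{Introduction}\label{S:in}

Let $T=(T_1,\dots,T_d)$ be operators on a separable Hilbert space whose
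images in the Calkin algebra are commuting normal elements, with joint
spectrum $X\subseteq\C^d$. Brown, Douglas and Fillmore \cite{bdf}
classified such tuples, up to unitary equivalence modulo compact
operators, by an element $[T]$ of the $K$-homology group
$\Ext(X)=K_1(X)$. Every element of the group occurs. Their theory does
not say whether the operators can be chosen to commute, so that they
define a Hilbert module over $\mathcal A=\C[z_1,\dots,z_d]$. Let us say
that $T$ {\em lifts} if there are compact operators $K_1,\dots,K_d$ such
that the operators $T_k+K_k$ commute. Which tuples lift?

For example, consider the equation
\begin{equation}\label{inEq1}
T_1^n+T_2^n=T_3^n,
\end{equation}
and let $X$ be the set of its scalar solutions on the unit sphere of
$\C^3$. Arveson \cite{arvQ} asked for commuting solutions of equations
like this one that give extensions of the compact operators by $C(X)$.
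His candidates were the graded quotients of finite multiples of the
module $H^2$ of the $d$-shift, and he reduced the question of their
essential normality to quotients by linear relations. Essential
normality has now been proved for all graded quotients, by Bruce and
Dor-On \cite{bd} and by Ding, Fang and Tang \cite{dft}.

That theorem provides a supply of extensions, and one would like to know
whether there are others that come from Hilbert modules. For
(\ref{inEq1}) one has
$$
\Ext(X)\cong\Z\oplus\Z/n\oplus\Z^{(n-1)(n-2)}.
$$
We will see that the classes that lift form the subgroup
$\Z\oplus\Z/n$. Moreover, every commuting tuple whose class has positive
first coordinate is a compact perturbation of one of Arveson's
linearized quotients.

The purpose of this paper is to solve the lifting problem for every
closed subset $X$ of the sphere. Our main result, Theorem \ref{ltThm1},
asserts that {\em $T$ lifts if and only if its class is represented by a
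difference of two coherent analytic sheaves with bounded support in
$\C^d\setminus X$}. No regularity of $X$ is assumed. The same criterion
holds for any compact $X$ such that the bounded analytic subsets of
$\C^d\setminus X$ are Stein. When $T$ lifts, the commuting tuple can be
chosen to satisfy every polynomial identity and every matrix polynomial
norm inequality that holds on $X$.

We draw two consequences for the link $X$ of a projective variety $Y$.
First, {\em the classes of Arveson's graded quotients generate the group
of all classes that lift} (Theorem \ref{cnThm1}). Second, if $Y$ is
smooth, this group is the image of the algebraic classes of $Y$
(Theorem \ref{hcThm1}). Thus lifting depends on the complex structure of
$Y$. The links of smooth quartic surfaces are all isotopic in the
$7$-sphere, but the group of obstructions has rank $2$ for the Fermat
quartic and rank $21$ for a very general one. In higher dimensions,
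{\em the Hodge conjecture holds for $Y$ if and only if every tuple of
Hodge type has a finite multiple that lifts} (Corollary \ref{hcCor1}).

Index obstructions to commutativity go back at least to Berg and Olsen
\cite{bo}. The relation between the Koszul homology sheaves of a
commuting tuple and its topological index was developed by Levy
\cite{levy1}, \cite{levy2}, and the necessity of our condition is in
substance due to him. We include a proof in the form we need. Douglas
\cite{doug} proposed that quotient modules should represent the
fundamental classes of varieties; see \cite{dty} for an index theorem of
this kind. What we add is the sufficiency of the condition, and its
consequences. We must realize varieties with arbitrary singularities and
arbitrary boundary behavior, with either sign, and without adding any
essential spectrum. Positive classes come from weighted Bergman modules
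of top degree forms, through the familiar use of H\"ormander's estimate
to bound Hankel operators. Negative classes come from embedding those
modules in diagonal ones by sampling. The results of \cite{bd},
\cite{dft} are used only in Sections \ref{S:cn} and \ref{S:hc}.

\section{The Index of an Essentially Normal Tuple}\label{S:ix}

Throughout, $\B$ is the open unit ball of $\C^d$, $X\subseteq\C^d$ is a
nonempty compact set, and $U=\C^d\setminus X$. Hilbert spaces are
separable. A $d$-tuple $T$ is called {\em essentially normal} if all the
commutators $[T_j,T_k]$ and $[T_j^*,T_k]$ are compact; we do not assume
that the $T_k$ commute. Its {\em essential spectrum} is the joint
spectrum of its image in the Calkin algebra.

\begin{rem}[Extensions]\label{ixRem1}
We use the following facts from \cite{bdf}. An essentially normal tuple
with essential spectrum contained in $X$ defines an element $[T]$ of the
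abelian group $\Ext(X)$. Direct sums correspond to addition, and
commuting normal tuples have class zero. Every element is the class of a
tuple with essential spectrum equal to $X$. Two tuples with essential
spectrum equal to $X$ have the same class if and only if they are
unitarily equivalent modulo compact operators.
\end{rem}

\begin{rem}[The Koszul family]\label{ixRem2}
Let $\iota_1,\dots,\iota_d$ be the annihilation operators on the
exterior algebra $\bigwedge\C^d$, and put
$$
\partial(\lambda)=\sum_{k=1}^d(T_k-\lambda_k)\otimes\iota_k,
\qquad \lambda\in\C^d.
$$
When the $T_k$ commute, this is the differential of the Koszul complex
of $T-\lambda$. In any case, the square of
$\partial(\lambda)+\partial(\lambda)^*$ is a compact perturbation of
$\sum_k(T_k-\lambda_k)^*(T_k-\lambda_k)\otimes\mathbf 1$. Hence the part
of $\partial(\lambda)+\partial(\lambda)^*$ that maps even forms to odd
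forms is a Fredholm operator for every $\lambda\in U$. This family
defines an element
$$
\ind T\in K^0(U).
$$
Here $K^0$ is representable $K$-theory, the group of homotopy classes of
maps into the Fredholm operators. We write $\tilde K^0(U)$ for the
subgroup of classes whose rank is zero near infinity.
\end{rem}

The element $\ind T$ is the pairing of $[T]$ with the Bott class of the
sphere, pulled back by $(x,\lambda)\mapsto(x-\lambda)/|x-\lambda|$. The
following is therefore Alexander duality for $\Ext$. It is proved in
\cite{bdf} for finite complexes and in \cite{kks} for all compact sets.

\begin{thm}\label{ixThm1}
The map $[T]\mapsto\ind T$ is an isomorphism of $\Ext(X)$ onto
$\tilde K^0(U)$.
\end{thm}

\section{Analytic Classes}\label{S:ac}

A {\em Fredholm complex} is a finite complex of Hilbert spaces whose
differentials depend norm continuously on a parameter, and whose
homology at each point is finite dimensional. If it is defined on
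$\Omega$ and exact off a closed set $Z$, it has an index in
$K^0(\Omega,\Omega\setminus Z)$, defined as in Remark \ref{ixRem2}. If
the differentials are holomorphic, the complex of its sheaves of
holomorphic sections has coherent homology sheaves $\cH_k$; see
\cite{ep}.

On compact sets, the following construction is that of Atiyah and
Hirzebruch \cite{ah1}. Compact subsets of $U$ do not detect every
element of $K^0(U)$, so we give a proof for open sets in Appendix
\ref{S:ap}.

\begin{prop}\label{acProp1}
Let $\Omega\subseteq\C^N$ be open and let $Z$ be closed in $\Omega$. To
every coherent sheaf $\cS$ on $\Omega$ supported in $Z$ one can assign a
class $\chi(\cS)\in K^0(\Omega,\Omega\setminus Z)$, compatibly with
enlarging $Z$ and shrinking $\Omega$, such that:
\begin{enumerate}
\item[(i)] $\chi$ is additive on short exact sequences.
\item[(ii)] A holomorphic Fredholm complex that is exact off $Z$ has
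index $\sum_k(-1)^k\chi(\cH_k)$.
\item[(iii)] Let $\cR$ be coherent on a neighborhood of
$\Omega\times[0,1]$ in $\C^N\times\C$, and let $t$ be the last
coordinate. If $t$ and $t-1$ act injectively on $\cR$, then
$\chi(\cR/t\cR)=\chi(\cR/(t-1)\cR)$ in $K^0(\Omega)$.
\end{enumerate}
\end{prop}

Let $G(U)$ be the Grothendieck group of coherent sheaves on $U$ whose
support is bounded. By (i), $\chi$ defines a homomorphism
$G(U)\to\tilde K^0(U)$.

\begin{defn}
An element of $\tilde K^0(U)$ is {\em analytic} if it belongs to
$\chi(G(U))$.
\end{defn}

\begin{prop}\label{acProp2}
If $T$ is a commuting essentially normal tuple with essential spectrum
in $X$, then $\ind T$ is analytic.
\end{prop}

\begin{proof}
The Koszul complex of $T-\lambda$ is a holomorphic Fredholm complex on
$U$, and it is exact for large $\lambda$. Its homology sheaves define an
element
$$
h(T)=\sum_k(-1)^k[\cH_k(T)]\in G(U),
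$$
and Proposition \ref{acProp1}(ii) gives $\ind T=\chi(h(T))$.
\end{proof}

\begin{defn}
We say that $X$ has the {\em Stein property} if every bounded closed
analytic subset of $U$ is a Stein space.
\end{defn}

\begin{rem}[The maximum principle]\label{acRem1}
Let $V$ be a bounded, closed, irreducible analytic subset of $U$ of
positive dimension. Then $\bar V\setminus V$ is a nonempty subset of
$X$. It follows that $\sup_Vu\le\sup_Xu$ for every continuous
plurisubharmonic function $u$ on $\C^d$.

Suppose that $X\subseteq\partial\B$. Since $|z|^2$ cannot be constant on
$V$, we have $V\subseteq\B$. So a bounded closed analytic subset of $U$
is the disjoint union of a closed analytic subset of $\B$ and a set of
isolated points. We conclude that {\em every closed subset of the sphere
has the Stein property}.

Polynomially convex sets have the Stein property too, since no such $V$
exists. So does any compact subset of $\C^2$ whose bounded complementary
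components are pseudoconvex, because a curve with no compact components
is Stein.
\end{rem}

For the rest of this section and the next, $Z$ is a bounded closed
analytic subset of $U$ that is a Stein space. Let $G_m(Z)$ be the
subgroup of $G(U)$ generated by the sheaves whose support lies in $Z$
and has dimension at most $m$, and put $G_{-1}(Z)=0$.

An {\em $m$-cycle} in $Z$ is a locally finite family $C=(V_j)$ of
closed irreducible $m$-dimensional analytic subsets of $Z$, repetitions
being allowed. We write $|C|=\bigcup_jV_j$ and
$\cO_C=\bigoplus_j\cO_{V_j}$. The sheaf $\cO_C$ is coherent because the
family is locally finite.

\begin{prop}\label{acProp3}
Let $\cS$ be a coherent sheaf whose support lies in $Z$ and has
dimension at most $m$. There is an $m$-cycle $C$ in $Z$ such that
$$
[\cS]-[\cO_C]\in G_{m-1}(Z).
$$
If $\cS$ is locally isomorphic to $\cO_{C'}$ off an analytic set of
dimension less than $m$, for some $m$-cycle $C'$, one can take $C=C'$.
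\end{prop}

\begin{proof}
Let $\cI$ be the ideal sheaf of $\supp\cS$. Locally $\cI^k\cS=0$ for
large $k$, so the sheaves $\mathcal T=\bigoplus_{k\ge1}\cI^k\cS$ and
$\mathcal G=\bigoplus_{k\ge0}\cI^k\cS/\cI^{k+1}\cS$ are coherent. The
inclusions $\cI^{k+1}\cS\subseteq\cI^k\cS$ give an exact sequence
$$
0\longrightarrow\mathcal T\longrightarrow\cS\oplus\mathcal T
\longrightarrow\mathcal G\longrightarrow0,
$$
hence $[\cS]=[\mathcal G]$.

Let $V$ run through the $m$-dimensional irreducible components of
$\supp\cS$, and let $n_V$ be the generic rank of
$\mathcal G_V=\mathcal G\otimes\cO_V$ on $V$. Since $\cI\mathcal G=0$,
the kernel and cokernel of $\mathcal G\to\bigoplus_V\mathcal G_V$ have
support of dimension less than $m$. Each $V$ is Stein, so Cartan's
Theorem A provides a map $\cO_V^{n_V}\to\mathcal G_V$ that is an
isomorphism near some point of $V$. As $V$ is irreducible, the kernel
and cokernel of this map have support of dimension less than $m$. The
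cycle in which each $V$ is repeated $n_V$ times has both asserted
properties.
\end{proof}

\section{Bergman Modules of Cycles}\label{S:bm}

Fix an $m$-cycle $C=(V_j)$ in $Z$ with $m\ge1$. We construct two
commuting essentially normal tuples with opposite classes, the first of
which represents $\cO_C$ up to terms of lower dimension.

Since $Z$ is Stein, there is a proper holomorphic map $F:Z\to\C^N$.
Put $\phi=\exp(|z|^2+|F|^2)$ and $\omega=i\partial\bar\partial|z|^2$.
The sets $\{\phi\le R\}$ are compact, and on every complex submanifold
of $Z$ one has
\begin{equation}\label{bmEq1}
i\partial\bar\partial\phi\ge\phi\,\omega.
\end{equation}
For each $j$ choose a nonzero function $h_j\in\cO(V_j)$ that vanishes on
the singular set of $V_j$, using the same function for repeated
varieties. Then $W_j=V_j\setminus\{h_j=0\}$ is a Stein manifold. Let $W$
be the disjoint union of the $W_j$.

Let $L^q$ be the Hilbert space of $(m,q)$-forms on $W$ that are square
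integrable for the metric $\omega$ and the weight $e^{-\phi}$. Let
$$
\cD^q=\{u\in L^q:\bar\partial u\in L^{q+1}\},
$$
with the graph norm.

\begin{defn}
The {\em Bergman module} of $C$ is the space $H$ of holomorphic forms in
$L^0$. We write $T_C$ for the commuting tuple of multiplications by
$z_1,\dots,z_d$ on $H$.
\end{defn}

\begin{rem}[The $L^2$ estimate]\label{bmRem1}
A Stein manifold carries a complete K\"ahler metric. Demailly's form of
H\"ormander's theorem \cite[Th\'eor\`eme 4.1]{dem} therefore applies to
$(m,q)$-forms on $W$, although $\omega$ itself is not complete. In view
of (\ref{bmEq1}), it says that for every $g\in L^q$ with $q\ge1$ and
$\bar\partial g=0$ there is a $u\in L^{q-1}$ with
\begin{equation}\label{bmEq2}
\bar\partial u=g,\qquad \|u\|\le\|\phi^{-1/2}g\|.
\end{equation}
In particular, we have an exact sequence of Hilbert modules
\begin{equation}\label{bmEq3}
0\longrightarrow H\longrightarrow\cD^0\longrightarrow\cdots
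\longrightarrow\cD^m\longrightarrow0.
\end{equation}
\end{rem}

\begin{rem}[Compactness]\label{bmRem2}
Let $\tilde V$ be the disjoint union of resolutions of singularities of
the $V_j$ \cite{bm}. The natural map $\rho:\tilde V\to Z$ is proper,
because $C$ is locally finite, and $W$ is the complement of a nowhere
dense analytic subset of $\tilde V$. The $L^2$ norm of an $(m,0)$-form
does not depend on the metric, and square integrable holomorphic forms
extend across analytic subsets. Thus the elements of $H$ are holomorphic
$m$-forms on $\tilde V$. On each compact subset of $\tilde V$ the unit
ball of $H$ is bounded and equicontinuous.

It follows that {\em multiplication by a bounded function on $Z$ that
vanishes at infinity is a compact operator from $H$ to $L^0$}.
\end{rem}

\begin{prop}\label{bmProp1}
$T_C$ is essentially normal, and its essential spectrum is contained in
$X$.
\end{prop}

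\begin{proof}
Let $P$ be the projection of $L^0$ onto $H$. For $f\in H$ we have
$\bar\partial(\bar z_kf)=d\bar z_k\wedge f$ and $|d\bar z_k|_\omega\le1$.
The form $(\mathbf 1-P)\bar z_kf$ is the solution of least norm of this
equation, so (\ref{bmEq2}) gives
$$
\|(\mathbf 1-P)\bar z_kf\|\le\|\phi^{-1/2}f\|.
$$
By Remark \ref{bmRem2}, $(\mathbf 1-P)\bar z_kP$ is compact. Since also
$(\mathbf 1-P)z_kP=0$, the projection $P$ commutes with each $z_k$
modulo compact operators. Hence compression to $H$ defines a
$*$-homomorphism of $C(\bar Z)$ into the Calkin algebra. By Remark
\ref{bmRem2} again, this homomorphism annihilates every function that
vanishes on $\bar Z\setminus Z\subseteq X$.
\end{proof}

\begin{prop}\label{bmProp2}
$h(T_C)-[\cO_C]$ belongs to $G_{m-1}(Z)$.
\end{prop}

\begin{proof}
For a Hilbert module $E$, let $K(E)$ be the complex of sheaves of
holomorphic functions of $\lambda$ with values in
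$E\otimes\bigwedge\C^d$, with differential $\partial(\lambda)$. The
sequence (\ref{bmEq3}) splits as a sequence of Hilbert spaces. Hence
$K(H)$ is quasi-isomorphic to the total complex of $K(\cD^\bullet)$.

The advantage of $\cD^q$ is that it is a module over $C^\infty(\C^d)$.
Fix $a\in U$, and let $\theta$ be a smooth function that vanishes near
$a$. For $\lambda$ close to $a$, the functions
$$
g_k(z,\lambda)=
\frac{\theta(z)\,(\bar z_k-\bar a_k)}
{\sum_l(\bar z_l-\bar a_l)(z_l-\lambda_l)}
$$
are smooth in $z$ and holomorphic in $\lambda$, and
$\sum_k(z_k-\lambda_k)g_k=\theta$. Consequently {\em multiplication by
$\theta$ on $K(\cD^q)$ is null-homotopic near $a$}. If $a\notin|C|$ we
can take $\theta=1$ on $|C|$. This shows that all the sheaves
$\cH_k(T_C)$ are supported in $|C|$.

Now suppose that $a$ lies on just one of the distinct varieties of $C$,
say $V$, and in the corresponding manifold $W_j$. This excludes an
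analytic subset of $|C|$ of dimension less than $m$. Let $n$ be the
number of times $V$ occurs in $C$. After a linear change of coordinates,
$a$ has a relatively compact neighborhood $W'$ in $W_j$ that is the
graph of a holomorphic map $g$ over a polydisk $\Delta\subseteq\C^m$.
Define $H'$ and $\cD'^q$ as before, with $n$ copies of $W'$ in place of
$W$. Since $W'$ is Stein, the analogue of (\ref{bmEq3}) is exact.

Choose a smooth function $\psi$ that equals $1$ near $a$ and whose
support meets $|C|$ in a compact subset of $W'$. Restriction maps
$\cD^q$ to $\cD'^q$, and multiplication by $\psi$ maps $\cD'^q$ to
$\cD^q$. Both composites are multiplication by $\psi$. Taking
$\theta=1-\psi$, we see that restriction is a homotopy equivalence
$K(\cD^q)\to K(\cD'^q)$ near $a$, for every $q$. Restriction commutes
with $\bar\partial$, so $K(H)\to K(H')$ is a quasi-isomorphism near $a$.

Up to an equivalent norm, $H'$ is the sum of $n$ copies of the Bergman
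space of $\Delta$, on which the coordinates act as $(w,g(w))$. Write
$\lambda=(\lambda',\lambda'')$ accordingly. The Koszul complex of
$w-\lambda'$ on the Bergman space is a tensor product of $m$ injective
maps with one dimensional cokernels. Its only homology is in degree
zero, and is given by evaluation at $\lambda'$. Thus $K(H')$ is
quasi-isomorphic to the Koszul complex of $g(\lambda')-\lambda''$ on
$\cO^n$, which is a resolution of $\cO_V^n$.

We have shown that, off an analytic set of dimension less than $m$, the
sheaf $\cH_0(T_C)$ is locally isomorphic to $\cO_C$ and the other
homology sheaves vanish. Proposition \ref{acProp3} completes the proof.
\end{proof}

The complement $L^0\ominus H$ cannot serve as a negative of $T_C$,
because its essential spectrum contains $|C|$. We repair this by
replacing $L^0$ with a space of step functions.

\begin{prop}\label{bmProp3}
There is a commuting essentially normal tuple $T_C^-$ with essential
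spectrum in $X$ such that $[T_C^-]=-[T_C]$. It is the compression, to
the complement of an invariant subspace, of a diagonal tuple with
eigenvalues in $|C|$.
\end{prop}

\begin{proof}
Choose a locally finite partition $B_1,B_2,\dots$ of $\tilde V$ into
Borel sets, each relatively compact in a coordinate chart. Let $e_l$ be
the coordinate $m$-form of the chart containing $B_l$. Divide each $B_l$
into finitely many Borel pieces $A_\nu$, discard those of measure zero,
and choose points $x_\nu\in A_\nu$. For $f\in H$, define $Jf\in L^0$ by
$$
Jf=(f/e_l)(x_\nu)\,e_l\quad\text{on }A_\nu\subseteq B_l.
$$
By the equicontinuity in Remark \ref{bmRem2}, we can make the pieces so
small that
$$
\|1_{B_l}(Jf-f)\|\le2^{-l-1}\|f\|,\qquad f\in H,\quad l=1,2,\dots.
$$
Each operator $f\mapsto1_{B_l}(Jf-f)$ is compact. So $J$ differs from
the inclusion $H\subseteq L^0$ by a compact operator of norm at most
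$1/2$. In particular $J$ is bounded below and $J^*J-\mathbf 1$ is
compact.

Let $E\subseteq L^0$ be the closed span of the orthogonal vectors
$1_{A_\nu}e_l$, and let $\Lambda$ be the diagonal tuple on $E$ with
eigenvalues $\rho(x_\nu)\in|C|$. These points form a bounded family that
is locally finite in $U$, so the essential spectrum of $\Lambda$ lies in
$X$. We have
$$
J(z_kf)=\Lambda_kJf,\qquad f\in H.
$$
Hence $JH$ is a closed invariant subspace for $\Lambda$. The isometry
$J|J|^{-1}$ is a compact perturbation of $J$, so the restriction of
$\Lambda$ to $JH$ is unitarily equivalent to $T_C$ modulo compact
operators. In particular this restriction is essentially normal.

Let $Q$ be the projection of $E$ onto $JH$. Because $\Lambda_k$ is
normal, the self-commutator of its restriction to $JH$ is
$Q\Lambda_k(\mathbf 1-Q)\Lambda_k^*Q$, as in \cite[Section 4]{arvQ}.
Therefore $Q$ commutes with $\Lambda$ modulo compact operators. The
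compression $T_C^-$ of $\Lambda$ to $E\ominus JH$ is a commuting tuple,
since $JH$ is invariant. It is essentially normal with essential
spectrum in $X$, and $[T_C]+[T_C^-]=[\Lambda]=0$.
\end{proof}

\section{The Lifting Theorem}\label{S:lt}

\begin{thm}[Commuting lifts]\label{ltThm1}
Let $T$ be an essentially normal $d$-tuple whose essential spectrum $X$
is contained in the unit sphere, or more generally has the Stein
property. The following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is a compact perturbation of a commuting tuple.
\item[(ii)] $\ind T$ is analytic.
\item[(iii)] There are bounded $m$-cycles $C_m$, $C_m'$ in
$\C^d\setminus X$, possibly empty, such that
$$
[T]=\sum_{m=1}^d\big([T_{C_m}]-[T_{C_m'}]\big).
$$
\item[(iv)] $T$ is a compact perturbation of a commuting tuple $T'$ such
that
$$
\|f(T')\|\le\sup_{x\in X}\|f(x)\|
$$
for every matrix valued polynomial $f$.
\end{enumerate}
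\end{thm}

\begin{proof}
The implication (iv)$\implies$(i) is trivial, and (i)$\implies$(ii) is
Proposition \ref{acProp2}.

(ii)$\implies$(iii): We have $\ind T=\chi(\cS)-\chi(\cS')$ for two
sheaves with bounded support. The union $Z$ of their supports is Stein.
By Theorem \ref{ixThm1} it is enough to show, by induction on $m$, that
for $b\in G_m(Z)$ the class $\chi(b)$ has the form
$$
\sum_{k=1}^m(\ind T_{C_k}-\ind T_{C_k'}).
$$

Let $m=0$. By Proposition \ref{acProp3}, $b$ is a difference of classes
$[\cO_C]$, where $C$ is a bounded locally finite family of points of
$U$. The diagonal tuple $\Lambda$ with these eigenvalues has essential
spectrum in $X$, and $h(\Lambda)=[\cO_C]$. Since $\Lambda$ is normal,
$\chi(\cO_C)=\ind\Lambda=0$. Thus $\chi(b)=0$.

Let $m\ge1$. By Propositions \ref{acProp3} and \ref{bmProp2} there are
$m$-cycles $C_m$ and $C_m'$ in $Z$ with
$$
b-h(T_{C_m})+h(T_{C_m'})\in G_{m-1}(Z).
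$$
Now apply $\chi$, the formula $\chi\circ h=\ind$, and the induction
hypothesis.

(iii)$\implies$(iv): Let $\Lambda$ be a commuting normal tuple whose
spectrum and essential spectrum are both $X$, and put
$$
T''=\Lambda\oplus\bigoplus_{m=1}^d\big(T_{C_m}\oplus T_{C_m'}^-\big).
$$
This is a commuting essentially normal tuple with essential spectrum $X$
and class $[T]$. By Remark \ref{ixRem1}, $T$ is a compact perturbation
of a tuple $T'$ that is unitarily equivalent to $T''$. Each summand of
$T''$ is a restriction or a quotient of a normal tuple whose spectrum
lies in the closure of the union of $X$ and the supports of the cycles.
The inequality follows from Remark \ref{acRem1}, applied to
$u=\|f\|$.
\end{proof}

Taking $f(z)$ to be the row $(z_1,\dots,z_d)$ in (iv), we see that on
the sphere the commuting tuple can be chosen to be a $d$-contraction. It
also satisfies every polynomial equation that holds on $X$.

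\begin{cor}\label{ltCor1}
If $X$ has the Stein property, the classes of commuting essentially
normal tuples with essential spectrum in $X$ form a subgroup $\Lift(X)$
of $\Ext(X)$. The index maps it onto the group of analytic classes.
\end{cor}

For instance, $\Lift(X)=0$ when $X$ is polynomially convex. This
recovers the fact that the unilateral shift and its adjoint have no
commuting compact perturbations.

\section{Cones and Graded Quotients}\label{S:cn}

Let $Y\subseteq\mathbb P^{d-1}$ be a nonempty projective algebraic set,
with arbitrary singularities, and let $\hat Y\subseteq\C^d$ be the cone
over it. From now on
$$
X=\hat Y\cap\partial\B,\qquad\Gamma=\hat Y\cap\B.
$$
The set $X$ is the {\em link} of $Y$, and $\Gamma$ is closed in $U$.

Let $N\subseteq\mathcal A^r$ be a graded submodule and put
$M=\mathcal A^r/N$. The corresponding {\em graded quotient} is the
Hilbert module $H_M=(H^2\otimes\C^r)/\bar N$. We use the same symbol for
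its coordinate tuple. The Arveson--Douglas theorem \cite{bd}, \cite{dft}
asserts that {\em every $H_M$ is essentially normal}.

Let $\supp M\subseteq\C^d$ be the zero set of the annihilator of $M$. If
$\supp M\subseteq\hat Y$, the sheaf $M\otimes_{\mathcal A}\cO$ on $\B$ is
supported in $\Gamma$. It extends by zero to a coherent sheaf $M^{an}$
on $U$.

\begin{prop}\label{cnProp1}
The essential spectrum of $H_M$ is $\supp M\cap\partial\B$. If
$\supp M\subseteq\hat Y$, then $\ind H_M=\chi(M^{an})$.
\end{prop}

\begin{proof}
The coordinate operators form a row contraction, the operator
$\mathbf 1-\sum_kT_kT_k^*$ has finite rank, and the annihilator of $M$
acts as zero. Hence the Koszul complex is exact off
$\supp M\cap\bar\B$, and the essential spectrum is contained in
$\supp M\cap\partial\B$.

On $\B$, consider the Koszul complex $K(M)$ of $z-\lambda$ with
coefficients in $M\otimes_\C\cO$. It is a free resolution of
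$M\otimes_{\mathcal A}\cO$. The inclusion $M\subseteq H_M$ gives a chain
map $K(M)\to K(H_M)$, whose mapping cone has coherent homology. At
$\lambda=0$, the Koszul complex of $H_M$ is the orthogonal sum of the
finite dimensional graded pieces of the Koszul complex of $M$. Its
differentials have closed range because it is Fredholm. So the chain map
is a quasi-isomorphism on the fiber at $0$, and by Nakayama's lemma it
is a quasi-isomorphism near $0$.

The homology of the mapping cone is supported on an analytic subset of
$\B$ that is invariant under the circle group. A nonempty set of that
kind contains $0$. Hence the support is empty. Thus on $\B$ we have
$\cH_0=M\otimes_{\mathcal A}\cO$, and $\cH_k=0$ for $k\ge1$. This proves
the index formula.

Finally, suppose that $x\in\supp M\cap\partial\B$ is not in the
essential spectrum. Then $\cH_0$ is coherent near $x$. Its support
contains $tx$ for $t<1$ but not for $t>1$, which is impossible for an
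analytic set.
\end{proof}

\begin{thm}[Universality of graded quotients]\label{cnThm1}
Let $T$ be an essentially normal tuple whose essential spectrum is the
link $X$ of $Y$. Then $T$ lifts if and only if there are graded
quotients $H_M$ and $H_{M'}$, with essential spectra in $X$, such that
$$
[T]=[H_M]-[H_{M'}].
$$
\end{thm}

\begin{proof}
The condition is sufficient by Corollary \ref{ltCor1}. For the converse,
Propositions \ref{acProp2} and \ref{cnProp1} reduce us to the following
claim: for each coherent sheaf $\cS$ on $U$ with bounded support there
is an $M$ as above with $\chi(\cS)=\chi(M^{an})$.

By Remark \ref{acRem1}, the components of $\supp\cS$ of positive
dimension lie in $\Gamma$. Sheaves with discrete support have class
zero, as we saw in the proof of Theorem \ref{ltThm1}. So we may assume
that $\cS$ is supported in $\Gamma$. We use the standard deformation to
the tangent cone.

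Let $\Omega=\{(z,t)\in\B\times\C:|tz|<1\}$, define $\mu:\Omega\to\B$ by
$\mu(z,t)=tz$, and let $\cR$ be the quotient of $\mu^*\cS$ by its
$t$-torsion. Off $t=0$, the support of $\cR$ lies in $\hat Y\times\C$.
Since $\cR$ has no $t$-torsion, its whole support lies there. Hence
$\cR$ extends by zero to a coherent sheaf on
$\Omega\cup\big((\C^d\setminus\bar\Gamma)\times\C\big)$, which is a
neighborhood of $U\times[0,1]$. The map $(z,t)\mapsto(tz,t)$ is locally
biholomorphic where $t\ne0$. So $t-1$ acts injectively on $\cR$, and
$\cR/(t-1)\cR=\cS$. By Proposition \ref{acProp1}(iii),
$$
\chi(\cS)=\chi(\cR/t\cR).
$$

Choose a surjection $\cO^r\to\cS$ near the origin. It induces a
surjection $\cO^r\to\cR$ on $\B\times\{|t|<\epsilon\}$, for some
$\epsilon>0$. The kernel is invariant under
$(z,t)\mapsto(\zeta z,\bar\zeta t)$ for $|\zeta|=1$, because $\mu$ is.
Thus $\cR/t\cR=\cO^r/\mathcal N$ on $\B$, where $\mathcal N$ is a
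coherent subsheaf invariant under the circle group. The sections of
$\mathcal N$ over $\B$ form a closed invariant subspace of $\cO(\B)^r$,
so the homogeneous components of a section are again sections. These
components span a graded submodule $N\subseteq\mathcal A^r$. By Cartan's
Theorem A and the closedness of coherent subsheaves, $N$ generates
$\mathcal N$. Therefore $\cR/t\cR=M^{an}$ for $M=\mathcal A^r/N$, and
$\supp M\subseteq\hat Y$.
\end{proof}

\section{Smooth Varieties and Hodge Classes}\label{S:hc}

Now let $Y$ be smooth and connected, and let $\pi:X\to Y$ be the natural
circle bundle. We write $K_{alg}(Y)$ for the subgroup of the topological
$K$-group $K^0(Y)$ generated by the algebraic vector bundles. Every
coherent sheaf $\mathcal F$ on $Y$ has a finite resolution by such
bundles, and so defines a class $[\mathcal F]\in K_{alg}(Y)$.

\begin{rem}[Poincar\'e duality]\label{hcRem1}
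There is an isomorphism $\kappa:\Ext(X)\to K^0(X)$, given by the index
followed by the isomorphisms
\begin{align*}
\tilde K^0(U)&\cong K^0(U,U\setminus\Gamma)
\cong K^0(\B,\B\setminus\Gamma)\\
&\cong K^0(\B\setminus0,\B\setminus\Gamma)
\cong K^0(\Gamma\setminus0)\cong K^0(X).
\end{align*}
For the first, note that $U\setminus\Gamma=\C^d\setminus\bar\Gamma$ has
the homotopy type of $S^{2d-1}$. Its inclusion in $\C^d\setminus\{x\}$,
for $x\in X$, is a homotopy equivalence that factors through $U$. So
$K^{-1}(U)\to K^{-1}(U\setminus\Gamma)$ is onto, and the exact sequence
of the pair applies. The second is excision. The third holds because
$K^1(\B,\B\setminus0)=0$, while the map
$K^0(\B,\B\setminus0)\to K^0(\B,\B\setminus\Gamma)$ factors through the
zero group $K^0(\B,\B\setminus R)$, where $R\subseteq\Gamma$ is a
radius. The fourth is the Thom isomorphism for the complex submanifold
$\Gamma\setminus0$.

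The Riemann--Roch theorem for embeddings \cite{ah2} says that the Thom
isomorphism takes a holomorphic vector bundle on a submanifold to the
class of its sheaf of sections in the ambient manifold. Combining this
with Proposition \ref{cnProp1}, we obtain
\begin{equation}\label{hcEq1}
\kappa[H_M]=\pi^*[\tilde M]
\end{equation}
whenever $M$ is annihilated by the ideal of $Y$. Here $\tilde M$ is the
sheaf on $Y$ associated with $M$.
\end{rem}

\begin{thm}\label{hcThm1}
Let $T$ be an essentially normal tuple whose essential spectrum is the
link $X$ of a smooth connected projective variety $Y$.
\begin{enumerate}
\item[(i)] $T$ lifts if and only if $\kappa[T]\in\pi^*K_{alg}(Y)$.
\item[(ii)] If $T$ lifts and $\kappa[T]$ has positive rank, then $T$ is
unitarily equivalent modulo compact operators to a single graded
quotient $(H^2\otimes\C^r)/\bar N$, with $N$ generated in degree one.
\end{enumerate}
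\end{thm}

\begin{proof}
(i): A finitely generated graded module supported in $\hat Y$ has a
finite filtration whose factors are annihilated by the ideal of $Y$.
Every coherent sheaf on $Y$ has the form $\tilde M$, and truncating a
graded module changes it only by a module of finite length. So the
assertion follows from Theorem \ref{cnThm1} and (\ref{hcEq1}).

(ii): Let $s>0$ be the rank. By (i) we can write
$$
\kappa[T]=\pi^*\big(s[\cO_Y]+[\mathcal F]-[\mathcal F']\big),
$$
where $\mathcal F$ and $\mathcal F'$ are torsion sheaves on $Y$. Choose
a hypersurface section $D$ of $Y$ whose equation annihilates
$\mathcal F'$, and choose an exact sequence
$$
0\longrightarrow\mathcal F''\longrightarrow\cO_D(-k)^l\longrightarrow
\mathcal F'\longrightarrow0.
$$
The bundle $\pi^*\cO(1)$ is trivial, so $\pi^*[\cO_D(-k)]=0$. Hence
$\kappa[T]=\pi^*[\mathcal G]$ for
$\mathcal G=\cO_Y^s\oplus\mathcal F\oplus\mathcal F''$.

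For large $k_0$, the module
$M=\bigoplus_{k\ge k_0}H^0(Y,\mathcal G(k))$ is generated in degree
$k_0$ and has linear relations \cite{eg}. After shifting the grading,
$M=\mathcal A^r/N$ with $N$ generated in degree one. The shift twists
$\tilde M$ by a power of $\cO(1)$, so $\kappa[H_M]=\kappa[T]$. Since
$s>0$, we have $\supp M=\hat Y$, and $H_M$ has essential spectrum $X$.
Now apply Remark \ref{ixRem1}.
\end{proof}

\begin{rem}[Curves and surfaces]\label{hcRem2}
The group $K^0(X)$ can be computed from the Gysin sequence
$$
K^0(Y)\xrightarrow{\,1-L\,}K^0(Y)\xrightarrow{\,\pi^*\,}K^0(X)
\longrightarrow K^1(Y)\xrightarrow{\,1-L\,}K^1(Y),
$$
in which $L=[\cO(-1)]$.

Let $Y$ be a smooth plane curve of degree $n$, such as the curve of
(\ref{inEq1}). Then $K^0(Y)=K_{alg}(Y)=\Z^2$, with rank and degree as
coordinates, and $1-L$ acts as zero on $K^1(Y)=\Z^{(n-1)(n-2)}$. Hence
$$
\Lift(X)\cong\Z\oplus\Z/n,\qquad
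\Ext(X)/\Lift(X)\cong\Z^{(n-1)(n-2)}.
$$
So the commuting essentially normal solutions of (\ref{inEq1}) with
essential spectrum $X$ are classified, modulo compact operators, by an
integer and a residue class modulo $n$. All values of these two
invariants occur.

Let $Y\subseteq\mathbb P^3$ be a smooth surface of degree $n$. Then
$K^1(Y)=0$, and an element of $K^0(Y)$ is algebraic if and only if its
first Chern class lies in the N\'eron--Severi group. Hence
$$
\Ext(X)/\Lift(X)\cong H^2(Y,\Z)/\operatorname{NS}(Y).
$$
Every tuple lifts if $n\le3$, and this fails for every $n\ge4$. For
quartics, $H^2(Y,\Z)$ has rank $22$. The N\'eron--Severi group has rank
$20$ for the Fermat quartic and rank $1$ for a very general one, which
gives the ranks stated in the introduction.
\end{rem}

Recall that a {\em Hodge class} on $Y$ is an element of
$H^{2p}(Y,\mathbb Q)\cap H^{p,p}$. The Hodge conjecture for $Y$ asserts
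that every Hodge class is a rational combination of classes of
subvarieties. These combinations form the rational span of
$\ch K_{alg}(Y)$; see \cite{voi}. Let us say that an essentially normal
tuple $T$ with essential spectrum $X$ is {\em of Hodge type} if
$\ch\kappa[T]$ is the pullback under $\pi$ of a sum of Hodge classes. By
Theorem \ref{hcThm1}, every tuple that lifts is of Hodge type.

\begin{cor}\label{hcCor1}
The following are equivalent:
\begin{enumerate}
\item[(i)] The Hodge conjecture holds for $Y$.
\item[(ii)] For every $T$ of Hodge type, some finite direct sum
$T\oplus\cdots\oplus T$ is a compact perturbation of a commuting tuple.
\end{enumerate}
\end{cor}

\begin{proof}
The Chern character is an isomorphism from $K^0(X)\otimes\mathbb Q$ onto
the even rational cohomology of $X$. Thus (i) implies that a nonzero
multiple of $\kappa[T]$ belongs to $\pi^*K_{alg}(Y)$, and (ii) follows
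from Theorem \ref{hcThm1}.

Assume (ii), and let $\alpha$ be a Hodge class of degree $2p$. We show
by induction on $p$ that $\alpha$ is algebraic, the case $p=0$ being
clear. A nonzero multiple of $\pi^*\alpha$ has the form $\ch\kappa[T]$,
and this $T$ is of Hodge type. By (ii) and Theorem \ref{hcThm1},
$\pi^*\alpha=\pi^*\beta$ for an algebraic rational class $\beta$ of
degree $2p$. The Gysin sequence gives $\alpha-\beta=\eta\gamma$, where
$\eta$ is the hyperplane class and $\gamma\in H^{2p-2}(Y,\mathbb Q)$.
Multiplication by $\eta$ is a morphism of polarizable rational Hodge
structures, and these are semisimple. So $\gamma$ can be chosen to be a
Hodge class. By induction $\gamma$ is algebraic, and hence so is
$\alpha$.
\end{proof}

\section{Concluding Remarks, Open Problems}\label{S:cp}

Corollary \ref{hcCor1} is an equivalence, and we make no claim about the
truth of either statement. It does show that a cohomological description
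of $\Lift(X)$ for all links is as hard as a description of the algebraic
classes on all smooth projective varieties.

Theorem \ref{ltThm1} does not cover every compact set. Our proofs show
that for arbitrary $X$ a class that lifts is analytic, and that an
analytic class lifts if it can be represented by sheaves with Stein
support. The simplest case left open is the following one.

\vskip0.1in
{\bf Problem A.} Let $X$ be the boundary of a bounded domain in $\C^2$
that is not pseudoconvex. Which analytic classes lift?
\vskip0.1in

We expect further obstructions here, since holomorphic families of joint
eigenvectors are subject to Hartogs' extension theorem.

The perturbations in Theorem \ref{ltThm1} come from \cite{bdf}, and we
know only that they are compact. On the other hand, the self-commutators
of a graded quotient belong to the Schatten class $\mathcal L^p$ for all
$p>\dim\supp M$ \cite{bd}, \cite{dft}.

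\vskip0.1in
{\bf Problem B.} Let $T$ be a tuple that lifts, whose essential spectrum
is the link of a smooth projective variety and whose commutators
$[T_j,T_k]$, $[T_j^*,T_k]$ belong to $\mathcal L^p$. For which $q$ can
the perturbation be taken in $\mathcal L^q$?

\appendix
\section{The Class of a Coherent Sheaf}\label{S:ap}

We prove Proposition \ref{acProp1}. The ideas are those of Segal
\cite{seg} and Levy \cite{levy1}. We use two standard properties of a
Fredholm complex $E$, for which see \cite{seg} and \cite{ep}. First, $E$
is locally isomorphic to the direct sum of a finite dimensional complex
and a contractible one, holomorphically if $E$ is holomorphic. Second,
its index is invariant under homotopies through Fredholm complexes and
under chain homotopy equivalences.

Let $\cC$ be the sheaf of continuous functions on $\Omega$, and let
$\cC(E)$ be the complex of sheaves of continuous sections of $E$. We
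call an object $A$ of the derived category of $\cC$-modules {\em
perfect} if it is locally isomorphic to a complex of finitely generated
free modules, in a fixed finite range of degrees.

\begin{prop}\label{apProp1}
Morphisms $\cC(E)\to\cC(F)$ in the derived category correspond
bijectively to homotopy classes of norm continuous chain maps $E\to F$.
Every perfect object is isomorphic to $\cC(E)$ for some Fredholm complex
$E$.
\end{prop}

\begin{proof}
The complex of sheaves of norm continuous maps from $E$ to $F$ has a
natural map to $R\mathcal Hom(\cC(E),\cC(F))$. This map is a
quasi-isomorphism, because the question is local and is clear for finite
dimensional complexes. The sheaves are fine, so the first assertion
follows on taking global sections.

Let $A$ be perfect. Since $\Omega$ has finite covering dimension, it is
a finite union of open sets, each of which is a disjoint union of open
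sets on which $A$ is a finite free complex. On each of these finitely
many sets, $A$ is represented by a Fredholm complex. So it suffices to
glue two representatives $E^0$ and $E^1$, defined on open sets
$\Omega_0$ and $\Omega_1$.

On $\Omega_0\cap\Omega_1$, the two identifications with $A$ give a
homotopy equivalence $f:E^0\to E^1$. The two standard decompositions of
the mapping cylinder give an isomorphism
$$
E^0\oplus\operatorname{Cone}(f)\cong
E^1\oplus\operatorname{Cone}(\mathbf 1_{E^0})
$$
whose component from $E^0$ to $E^1$ is $f$. Both cones are contractible,
so they are sums of complexes of the form $\mathbf 1:G\to G$, with $G$ a
Hilbert bundle. Let $Q$ be the sum of constant complexes
$\mathbf 1:\ell^2\to\ell^2$, placed in all the relevant degrees. By
Kuiper's theorem \cite{kui}, adding $Q$ to either cone gives a complex
isomorphic to $Q$. Thus $f$ is the corner of an isomorphism
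$E^0\oplus Q\cong E^1\oplus Q$.

Use this isomorphism to glue. By Kuiper's theorem again, the result is a
Fredholm complex $E$ on $\Omega_0\cup\Omega_1$. The isomorphisms
$\cC(E)\to A$ over $\Omega_0$ and $\Omega_1$ agree on the intersection.
By the Mayer--Vietoris sequence they come from a morphism over the
union, and that morphism is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{acProp1}]
Let $A$ be perfect and acyclic off $Z$. Write $A\cong\cC(E)$. By
Proposition \ref{apProp1}, $E$ is exact off $Z$ and is unique up to
homotopy equivalence. So we can define $\chi(A)$ to be the index of $E$.
This class is compatible with derived pullback, as one sees from the
local finite dimensional reduction. It is additive on distinguished
triangles. Indeed, a morphism is represented by a chain map $f:E\to F$,
and the cones of $sf$, $0\le s\le1$, form a homotopy showing that
$\operatorname{Cone}(f)$ has index $\ind F-\ind E$.

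By the syzygy theorem, $\cS\otimes^L_{\cO}\cC$ is perfect for every
coherent sheaf $\cS$. We define $\chi(\cS)$ to be its class. For a sheaf
with a finite resolution by holomorphic or real analytic vector bundles,
this is the class of \cite{ah1}. Property (i) follows from additivity.

If $E$ is a holomorphic Fredholm complex, the natural map
$\cO(E)\otimes^L_{\cO}\cC\to\cC(E)$ is an isomorphism, again by the
local reduction. Additivity on the truncation triangles of $\cO(E)$ then
gives (ii).

In (iii), the hypothesis implies that the derived restrictions of $\cR$
to $t=0$ and $t=1$ are the ordinary ones. Their classes are the
pullbacks of $\chi(\cR)$ under two homotopic maps, so they are equal.
\end{proof}

\end{document}
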